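# The density of sets that can be permuted to avoid three-term progressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Call a set of positive integers *permutable* if its elements can be listed in a sequence containing no monotone arithmetic progression of length three. In 1977 Davis, Entringer, Graham and Simmons asked how large the upper density and the lower density of a permutable set can be.

We prove that the supremum of the upper densities is exactly $2/3$, which completely answers the first question. We also construct permutable sets with lower density arbitrarily close to $1/2$. This disproves a conjecture of LeSaulnier and Vijay that the answer to the second question is $1/4$.

## 1. Introduction

This paper is concerned with orderings of sets of natural numbers. A sequence $s_1,s_2,\ldots$ of distinct integers contains a *monotone* $\mathrm{AP}(3)$ if $s_i+s_k=2s_j$ for some $i<j<k$. An infinite set $S\subseteq\mathbb N$ is *permutable* if it has an enumeration with no monotone $\mathrm{AP}(3)$. Every finite set has such an enumeration, but infinite sets behave differently.

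**Theorem 1** ([DEGS]). *The set $\mathbb N$ is not permutable. It can be partitioned into three permutable sets.*

How dense can a permutable set be? Let $\alpha$ and $\beta$ be the suprema of the upper and the lower densities of permutable sets. Davis, Entringer, Graham and Simmons [DEGS] asked for both values. They also asked whether two sets suffice in Theorem 1, a question repeated by Erdős and Graham [EG]. LeSaulnier and Vijay obtained the following bounds.

**Theorem 2** ([LV]). *$\alpha\ge 1/2$ and $\beta\ge 1/4$.*

They conjectured that both bounds are tight. A 2026 preprint of Geneson [Ge], which we cite from memory, shows that $\alpha\ge 2/3$. We reprove that inequality and claim no priority for it. To our knowledge, no upper bound below $1$ was known for either quantity. Here we determine $\alpha$ and double the conjectured value of $\beta$.

**Theorem 3.** *$\alpha=2/3$ and $1/2\le\beta\le 2/3$.*

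Our approach comes from the work of Axenovich and Martin [AM] on colorings with no rainbow $\mathrm{AP}(3)$. They show that an element of the rare color forces the coloring to respect reflection about it and doubling away from it. They cut $[n]$ into intervals at these elements, and they exclude local patterns by passing to midpoints and contradicting the choice of a nearest occurrence.

An ordering with no monotone $\mathrm{AP}(3)$ has the same rigidity. For each $y$, the three classes "before $y$", "$y$" and "after $y$" contain no rainbow progression centered at $y$. We cut lines into intervals on which the position in the ordering is constant, and we find missing elements by passing to midpoints with the nearest point outside each interval. This has to be done in a limit object, which we build in the manner of Szegedy [Sz] from the arithmetic regularity method of Green [Gr].

## 2. Main Results

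For distinct $x,y\in\mathbb N$, write $x\lhd y$ if $x$ has a $0$ in the lowest binary digit in which $x$ and $y$ differ. This classical order has no monotone $\mathrm{AP}(3)$. Indeed, the two ends of a progression agree up to and including the lowest digit in which they differ from its middle term.

**Construction.** Fix an odd $j\ge1$, numbers $0<\varepsilon<1/2$ and $\theta\in\{0,1/2\}$, and a power of two $Q$. Put $b=4^{1/j}$ and $L=j/\varepsilon$. With $\{\cdot\}$ denoting the fractional part, let
$$T=\{x\in\mathbb N:\ \{\log_b x-\theta\}<1/2-\varepsilon\}.$$
Let $C_1\lhd C_2\lhd\cdots\lhd C_Q$ be the residue classes modulo $Q$. Let $c(1),c(2),\ldots$ be the periodic sequence $Q,Q-1,\ldots,1,Q,Q-1,\ldots$. Obtain $T'$ from $T$ by deleting, for every $n\ge1$, the elements of $C_{c(n)}$ that lie in $[L^n,L^{n+1})$.

Summing a geometric series shows that $T$ has lower density $d=(b^{1/2-\varepsilon}-1)/(b-1)$ and upper density $b^{1/2+\varepsilon}d$. The deleted set has upper density at most $1/Q$. Lemma 1 shows that $T'$ is permutable.

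**Theorem 4.** *Every permutable set has upper density at most $2/3$.*

Theorem 3 follows. Let $\varepsilon\to0$ and $Q\to\infty$ in the construction. The choice $j=1$ gives $\alpha\ge2/3$, and letting $j\to\infty$ gives $\beta\ge1/2$. Since the two choices of $\theta$ give disjoint sets, we also obtain the following.

**Corollary 5.** *For every $\eta>0$ there are two disjoint permutable sets whose union has lower density at least $1-\eta$.*

**Remark.** We expect that $\beta=1/2$, but we do not prove it. We also do not address the partition of all of $\mathbb N$ into two permutable sets.

## 3. Definitions, Notation and Outline of the Proof

We write $e(t)=e^{2\pi it}$. For a measurable set $E$, its Lebesgue or Haar measure is $|E|$, and compact groups have measure one. The profinite completion of $\mathbb Z$ is $\widehat{\mathbb Z}$.

Let $P$ be a subset of an abelian group. A function $\psi:P\to\mathbb R$ is **mirrored** if
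$$\operatorname{sgn}\big(\psi(y-h)-\psi(y)\big)=\operatorname{sgn}\big(\psi(y+h)-\psi(y)\big)\qquad\text{whenever } y-h,\ y,\ y+h\in P.$$
A mirrored function is not strictly monotone on any $\mathrm{AP}(3)$. Moreover, if it takes the same value on the middle term and on one end, then it takes that value on the other end.

Fix a permutable set $S$ of upper density $\delta>0$, and write $x\prec y$ if $x$ comes before $y$ in its enumeration. We work in an ultrapower. Choose an infinite hyperinteger $N$ such that $S^*={}^*S\cap[1,N]$ has relative size infinitely close to $\delta$. Let $X=\{1,\ldots,N\}$, with Loeb probability measure $\mu$.

For $x\in X$, let $r(x)=\operatorname{st}(x/N)$, and let $g(x)\in\widehat{\mathbb Z}$ record the residues of $x$ modulo the standard integers. The **rank** of $x\in S^*$ is
$$\varphi(x)=\operatorname{st}\big(\#\{u\in S^*:u\prec x\}/N\big).$$
The image of $\mu|_{S^*}$ under $\varphi$ is Lebesgue measure on $[0,\delta]$.

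We first show that the rank is a mirrored function on a subset of $[0,1]\times K$, where $K$ is a compact group. On a line, a mirrored function is constant on a family of intervals. In each interval other than the first, the elements force at least half as many non-elements. The first interval has no neighbor on its left, and there the early terms of the enumeration play that role. Thus $\delta\le2(1-\delta)$.

Section 4 gives the proof. The lemmas it uses are proved in Sections 5 and 6.

## 4. Proof of Theorem 4

Lemma 5 provides the following objects:

- a compact abelian group $K$ with a surjection $\kappa:K\to\widehat{\mathbb Z}$;
- a measure-preserving map $\Pi:X\to\Omega=[0,1]\times K$;
- a mirrored function $\psi$ on a set $P\subseteq\Omega$.

For almost every $x\in S^*$ we have $\Pi(x)\in P$ and $\varphi(x)=\psi(\Pi(x))$.

The **fiber** over $g\in\widehat{\mathbb Z}$ is $[0,1]\times\kappa^{-1}(g)$, with its natural probability measure. Define
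$$R(g)=\sup\{s\in[0,1]:\ \psi\text{ is a.e. constant on }P\cap([0,s]\times\kappa^{-1}(g))\}.$$
This function is Borel, since the condition says that a double integral of $|\psi(\omega)-\psi(\omega')|$ vanishes. We regard $r$ and $R$ as functions on both $\Omega$ and $X$, and we split $S^*$ into two parts.

**Part 1: $r>R$.** By Lemma 6,
$$\mu(S^*\cap\{r>R\})\le|P\cap\{r>R\}|\le2\,|\{r\ge R/2\}\setminus P|\le2\mu(\{r\ge R/2\}\setminus S^*).$$

**Part 2: $r\le R$.** By Lemma 7,
$$\mu(S^*\cap\{r\le R\})\le2\mu(\{r\le R/2\}\setminus S^*).$$

The set $\{r=R/2\}$ is null. Adding the two inequalities gives $\delta\le2(1-\delta)$, so $\delta\le2/3$. ∎

## 5. General lemmas for orders with no monotone AP(3)

**Lemma 1.** *The set $T'$ is permutable.*

*Proof.* Let $x<y<z$ be a progression in $T$. Then
$$\log_bz-\log_by=\frac j2+\frac j2\log_2\Big(1-\frac x{2y}\Big).$$
Modulo $1$, the left side is at distance more than $\varepsilon$ from $1/2$, while $j/2\equiv1/2$. Since $|\log_2(1-v)|\le2v$ for $0\le v\le1/2$, we get $\varepsilon<jx/(2y)$. Hence $z<2y<Lx$.

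Let $s_n(c)=\#\{1\le i\le n:c(i)=c\}$. For fixed $n$, this is nondecreasing in $c$. Give each $x\in T'\cap C_c\cap[L^n,L^{n+1})$ the *stage* $s_n(c)$. Each stage is finite. Enumerate $T'$ by increasing stage, using $\lhd$ within a stage.

A progression in $T'$ lies in $[L^{n-1},L^{n+1})$ for some $n\ge1$. Its terms in $[L^n,L^{n+1})$ avoid $C_{c(n)}$. So each of its terms has stage $s_{n-1}(c)$, where $C_c$ is the class of that term. Therefore the enumeration agrees with $\lhd$ on the progression, which is not monotone. ∎

The next lemma is essentially known; see [Sh] and [ABJ]. We include a proof.

**Lemma 2.** *For every power of two $M$ there is $W\ge M$ with the following property. In a linear order on $\{-W,\ldots,W\}$ with no monotone $\mathrm{AP}(3)$, none of $1,\ldots,M-1$ lies between $0$ and $M$.*

*Proof.* By compactness it suffices to consider an order $\prec$ on $\mathbb Z$. Repeated reflection shows that
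$$x\prec x+d\quad\Longrightarrow\quad x+2id\prec x+(2i\pm1)d\quad\text{for all }i\in\mathbb Z.\tag{1}$$
After a translation we may assume that $0\prec1$. We claim that every even number precedes every odd number.

Otherwise, choose an odd $u$ and an even $v$ with $u\prec v$ and $d=|v-u|$ minimal. By (1), $d\ge3$, and by symmetry we may assume $v=u+d$. Again by (1), $u+2d\prec v$. Minimality gives $v\prec u+2$ and $v\prec u+2d-2$. Thus $u\prec u+2$ and $u+2d\prec u+2d-2$. This contradicts (1), because $4$ divides $2d-2$.

Applying the claim repeatedly inside residue classes shows that each class modulo $M$ is an interval of $\prec$. ∎

**Lemma 3.** *Let $P\subseteq\mathbb R$ and $\psi:P\to\mathbb R$ be Borel, with $\psi$ mirrored. Then almost every point of $P$ lies in a level set of positive measure.*

*Proof.* We begin with a sampling estimate. For measurable $f:[0,1]\to[0,1]$,
$$\int_0^1\!\!\int_0^1\bigg|\frac1M\sum_{i=0}^{M-1}f\Big(x+\frac iM(y-x)\Big)-\int_0^1f(x+s(y-x))\,ds\bigg|^2dx\,dy=O(M^{-1/2}),\tag{2}$$
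with an absolute constant. To see this, extend $f$ periodically, put $w=y-x$, and enlarge the domain to $x\in\mathbb R/\mathbb Z$ and $|w|\le1$. By Parseval's identity, the left side is at most
$$\sum_{\xi\in\mathbb Z}|\hat f(\xi)|^2\int_{-1}^1|A(\xi w)-I(\xi w)|^2dw,\qquad A(v)=\frac1M\sum_{i=0}^{M-1}e(iv/M),\quad I(v)=\int_0^1e(sv)\,ds.$$
For $|\xi|\le\sqrt M$, use $|A(v)-I(v)|\le2\pi|v|/M$. For $|\xi|>\sqrt M$, note that $A$ has period $M$ and that $\int_0^M|A|^2=\int_{\mathbb R}|I|^2=1$. The inner integral is then $O(1/M+1/|\xi|)$. This proves (2).

Suppose that the lemma fails. After deleting the countably many level sets of positive measure, we may assume that $|P|>0$ and that all level sets are null. Fix a large power of two $M$, and take $W$ from Lemma 2. By the Lebesgue density theorem and an affine change of variable, we may assume that $|[-W,W+1]\setminus P|\le\eta$, with $\eta$ as small as we wish. Put $\psi(x)=x$ on $[0,1]\setminus P$.

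Partition $[0,1]$ into sets $B_1,\ldots,B_{60}$ of equal measure, in increasing order of the values of $\psi$. Let $F_{x,y}$ be the indicator of the union of those $B_i$ whose index is strictly between the indices of the sets containing $x$ and $y$.

Any five distinct numbers in a sequence contain a monotone triple [ES]. So $\psi$ is monotone on three independent uniform points of $[0,1]$ with probability at least $1/10$. With probability at least $1/10-3/60=1/20$, these points also lie in different sets $B_i$. Consequently
$$3\iint|y-x|\int_0^1F_{x,y}(x+s(y-x))\,ds\,dx\,dy\ge\frac1{20}.$$
Put $h=(y-x)/M$ and apply (2) to the indicator of each $B_i$. If $M$ is large, then with probability at least $1/120$ over $(x,y)\in[0,1]^2$, some $0<i<M$ has $\psi(x+ih)$ strictly between $\psi(x)$ and $\psi(y)$.

On the other hand, each point $x+ih$ with $|i|\le W$ is distributed in $[-W,W+1]$ with density at most $2$. Any two of these points have an absolutely continuous joint law. So, with probability at least $1-2(2W+1)\eta$, they all lie in $P$ and have distinct values of $\psi$. Lemma 2 then excludes such an $i$. For small $\eta$ this is a contradiction. ∎

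The next lemma is the midpoint argument, and it is the source of the constant $2/3$.

**Lemma 4.** *Let $P\subseteq[0,1]$ and $\psi:P\to\mathbb R$ be Borel, with $\psi$ mirrored. Let $r_0$ be the supremum of all $s\in[0,1]$ such that $\psi$ is a.e. constant on $P\cap[0,s]$. Then*
$$|P\cap(r_0,1]|\le2\,|[r_0/2,1]\setminus P|.$$

*Proof.* By Lemma 3, after deleting a null set we may assume that each point of $P$ is a density point of its level set. If $Y$ is a level set and $z\in P\setminus Y$, then the mirror property gives
$$Y\cap\tfrac12(Y+z)=\emptyset.\tag{3}$$
For $x\in P\cap(r_0,1]$, define
$$p(x)=\sup\{z\in P:z<x,\ \psi(z)\ne\psi(x)\}.$$
The set on the right is nonempty by the definition of $r_0$. If $z$ belongs to it and $Y$ is the level set of $x$, then (3) gives $|Y\cap(z,x)|\le\frac23(x-z)$. Since $x$ is a density point of $Y$, it follows that $p(x)<x$.

Two intervals of the form $(p(x),x]$ that meet have the same left endpoint, because the smaller right endpoint lies in both. For each value $p$, let $I_p$ be the union of those intervals with left endpoint $p$. The $I_p$ are countably many disjoint intervals, and they cover $P\cap(r_0,1]$.

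Each $P\cap I_p$ lies in a single level set $Y$. Let $Y_p=P\cap I_p\cap(r_0,1]$, and let $z\to p$ in (3). By continuity of translation in $L^1$, the set $H_p=\frac12(Y_p+p)$ meets $Y$ in a null set. Since $H_p\subseteq I_p$, it meets $P$ in a null set.

The sets $H_p$ are disjoint, lie in $[r_0/2,1]$, and satisfy $|H_p|=|Y_p|/2$. Summing over $p$ proves the lemma. ∎

## 6. Lemmas specific to the main theorem

Throughout this section, $S$, $X$, $\mu$ and $\varphi$ are as in Section 3.

**Lemma 5.** *There exist a compact metrizable abelian group $K$, a continuous surjective homomorphism $\kappa:K\to\widehat{\mathbb Z}$ with kernel $K_0$, a homomorphism $\pi:{}^*\mathbb Z\to K$, a continuous homomorphism $\rho:\mathbb R\to K_0$, a Borel set $P\subseteq\Omega=[0,1]\times K$, and a Borel function $\psi:P\to[0,1]$ such that:*

*(a) $\kappa(\pi(x))=g(x)$, and $\Pi=(r,\pi):X\to\Omega$ is measure-preserving;*

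*(b) every character of $K$ that is nontrivial on $K_0$ is nontrivial on $\rho(\mathbb R)$;*

*(c) $\psi$ is mirrored, and its level sets are null;*

*(d) $\Pi(x)\in P$ and $\varphi(x)=\psi(\Pi(x))$ for almost every $x\in S^*$;*

*(e) $\kappa(k)$ lies in the closure of $S$ in $\widehat{\mathbb Z}$ for almost every $(s,k)\in P$.*

*Proof.* **Step 1: the group.** Let $\mathcal M$ consist of those $\xi\in{}^*(\mathbb R/\mathbb Z)$ for which $N\|\xi\|$ is finite. This subgroup is divisible and meets $\mathbb Q/\mathbb Z$ trivially. So it has a complement $\mathcal C\supseteq\mathbb Q/\mathbb Z$.

We identify bounded internal functions with their standard parts. For $\xi\in\mathcal C$, put
$$H_\xi=\{e(\xi x)f(r(x)):f\in L^2[0,1]\}\subseteq L^2(\mu).$$
Summing geometric series over intervals shows that these spaces are mutually orthogonal. Every function $e(\xi x)$ with $\xi\in{}^*(\mathbb R/\mathbb Z)$ lies in one of them.

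For an open interval $J$ with rational endpoints, let $f_J$ be the indicator of $\{x\in S^*:\varphi(x)\in J\}$. Each $f_J$ has a nonzero projection on only countably many $H_\xi$. Let $\Gamma\le\mathcal C$ be the countable group generated by all these $\xi$ and by $\mathbb Q/\mathbb Z$.

Let $K$ be the dual of the discrete group $\Gamma$. Let $\kappa$ be restriction to $\mathbb Q/\mathbb Z$, and put $\pi(x)(\xi)=e(\xi x)$. Orthogonality gives (a).

The group $\Gamma/(\mathbb Q/\mathbb Z)$ is countable and torsion-free. So there is a homomorphism $\tau:\Gamma\to\mathbb R$ with kernel exactly $\mathbb Q/\mathbb Z$. The definition $\rho(s)(\xi)=e(s\tau(\xi))$ gives (b).

**Step 2: counting progressions.** For bounded measurable functions on $X$, let $\Lambda(f_1,f_2,f_3)$ be the Loeb integral of $f_1(x)f_2(y)f_3(2y-x)$ over the pairs $(x,y)\in X^2$ with $2y-x\in X$. The usual Fourier bound for three-term progressions, applied to internal liftings, shows that $\Lambda=0$ if one of the functions is orthogonal to every $e(\xi x)$.

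The function $f_J-\mathbb E(f_J\mid\Pi)$ has this orthogonality property. Hence $\Lambda(f_{J_1},f_{J_2},f_{J_3})$ is unchanged when each function is replaced by its conditional expectation. If $J_1<J_2<J_3$, this quantity is zero, since there is no monotone $\mathrm{AP}(3)$.

Disintegrate the image of $\mu|_{S^*}$ under $(\Pi,\varphi)$ as $d\omega\,d\nu_\omega(t)$. Then $\nu_\omega(J)$ is the conditional expectation of $f_J$ at $\omega$, and $\int\nu_\omega\,d\omega$ has no atoms. We have proved:

$(\ast)$ For almost every pair $u,v\in\Omega$ with $w=2v-u\in\Omega$, there is no strictly monotone triple in $\operatorname{supp}\nu_u\times\operatorname{supp}\nu_v\times\operatorname{supp}\nu_w$.

**Step 3: the rank is a function on $\Omega$.** Choose symmetric neighborhoods $U_n$ shrinking to $0$ in $\mathbb R\times K$. Suppose that, for some rational $t$, the set $E$ of those $\omega$ for which $\nu_\omega$ charges both $[0,t)$ and $(t,1]$ has positive measure.

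Pick $v\in E$ and $h\in U_n$ uniformly. With probability tending to one, $v\pm h\in E$. Draw $t_1$ and $t_2$ independently from the normalized restrictions of $\nu_{v-h}$ and $\nu_v$ to $[0,t)$. Ties have probability zero, because the pair $(v-h,v)$ has an absolutely continuous law and $\int\nu_\omega\,d\omega$ has no atoms.

By symmetry, $t_1<t_2$ with probability tending to $1/2$. Since $\nu_{v+h}$ charges $(t,1]$, this contradicts $(\ast)$.

Thus, on $P=\{\omega:\nu_\omega\ne0\}$, the measure $\nu_\omega$ is almost always concentrated at a single point $\psi(\omega)$. This gives (d), and the level sets of $\psi$ are null. A residue class that misses $S$ also misses $S^*$, so (e) holds.

**Step 4: the mirror property.** We measure the density of a set at $\omega$ along the neighborhoods $\omega+U_n$. Averages over $U_n$ converge in $L^1$. So, after passing to a subsequence, almost every $\omega\in P$ has the following properties.

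(i) For every rational open interval $J\ni\psi(\omega)$, the set $\{\psi\in J\}$ has density one at $\omega$.

(ii) For almost every $u$ with $u,\,2\omega-u\in P$, the value $\psi(\omega)$ is not strictly between $\psi(u)$ and $\psi(2\omega-u)$.

(iii) Neither $\{\psi<\psi(\omega)\}$ nor $\{\psi>\psi(\omega)\}$ has density zero at $\omega$.

Property (ii) follows from $(\ast)$ and Fubini's theorem. For (iii), let $B$ be the set of those $\omega\in P$ at which $\{\psi<\psi(\omega)\}$ has density zero. By dominated convergence,
$$\int_B\Pr_{h\in U_n}\big(\omega+h\in B,\ \psi(\omega+h)<\psi(\omega)\big)\,d\omega\longrightarrow0.$$
Since ties are null, symmetry shows that the same integral tends to $|B|/2$. Hence $|B|=0$. The other half of (iii) is proved in the same way.

Delete a Borel null set from $P$ so that (i)–(iii) hold at every point. Let $u,v,w\in P$ with $u+w=2v$, and suppose that $\psi(u)\le\psi(v)<\psi(w)$. By (i) and (iii), the set $\{\psi<\psi(v)\}$ has positive upper density at $u$. By (i), the set $\{\psi>\psi(v)\}$ has density one at $w$. Reflection about $v$ maps $u+U_n$ onto $w+U_n$, so (ii) fails at $v$, a contradiction.

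The case $\psi(u)\ge\psi(v)>\psi(w)$ is excluded in the same way. Exchanging $u$ and $w$ now gives (c). ∎

Let $R$ be as in Section 4.

**Lemma 6.** $|P\cap\{r>R\}|\le2\,|\{r\ge R/2\}\setminus P|$.

*Proof.* For $k\in K$ and $\lambda>0$, consider the line
$$\ell_{k,\lambda}(s)=(s,\,k+\rho(\lambda s)),\qquad0\le s\le1.$$
It lies in the fiber over $\kappa(k)$, and $\psi\circ\ell_{k,\lambda}$ is mirrored on $\ell_{k,\lambda}^{-1}(P)$. Let $r_0(k,\lambda)$ be the corresponding number in Lemma 4.

For fixed $\lambda$, the map $(s,k)\mapsto\ell_{k,\lambda}(s)$ preserves measure. We apply Lemma 4 to each line and integrate over $k$. It remains to show that $r_0(k,\lambda)\to R(\kappa(k))$ in measure as $\lambda\to\infty$.

Fubini's theorem gives $r_0(k,\lambda)\ge R(\kappa(k))$ for almost every $k$. For the other direction, note that every $F\in L^2(\Omega)$ satisfies
$$\int_0^1F(\ell_{k,\lambda}(s))\,ds\longrightarrow\int_0^1\!\!\int_{K_0}F(s,k+k')\,dk'\,ds\qquad\text{in }L^2(K).\tag{4}$$
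Both sides are contractions applied to $F$, so it suffices to check (4) for $F(s,k)=f(s)\chi(k)$ with $\chi$ a character. That case follows from Lemma 5(b) and the Riemann–Lebesgue lemma.

Suppose that $R(g)<s$, with $s\le1$ rational. Then, for some rational $t$, both $P\cap\{r\le s,\ \psi<t\}$ and $P\cap\{r\le s,\ \psi>t\}$ have positive measure in the fiber over $g$. Fix $s$ and $t$. By (4), for all $k$ over such fibers outside a set of measure $o(1)$, the line meets both sets in positive measure. For these $k$ we have $r_0(k,\lambda)\le s$.

There are only countably many pairs $(s,t)$, so the convergence follows. ∎

Only the last lemma uses the fact that each element of $S$ has finitely many predecessors.

**Lemma 7.** $\mu(S^*\cap\{r\le R\})\le2\mu(\{r\le R/2\}\setminus S^*)$.

*Proof.* Let $Z\subseteq\widehat{\mathbb Z}$ consist of those $g$ for which $P\cap\{r\le R\}$ has positive measure in the fiber over $g$. For $g\in Z$, let $t(g)\ge0$ be the almost sure value of $\psi$ on that set. Put $t=-1$ outside $Z$. By Lemma 5(c), the level sets of $t$ in $Z$ are null. Let
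$$A=\{(s,k)\in P:\ \kappa(k)\in Z,\ s\le R(\kappa(k)),\ \psi(s,k)=t(\kappa(k))\}.$$
This set has full measure in $P\cap\{r\le R\}$.

Fix $0<\eta<1$ and let $q=n!$. All terms $o(1)$ below refer to $n\to\infty$. We use repeatedly that averages over residue classes modulo $q$ converge in $L^1(\widehat{\mathbb Z})$.

**Step 1: $t$ is almost mirrored.** For $h\in q\widehat{\mathbb Z}$, let $B(h)$ be the set of those $g\in Z$ for which either one of $g\pm h$ lies outside $Z$, or the mirror identity for $t$ fails on $g-h,\,g,\,g+h$. We claim that
$$\sup_{h\in q\widehat{\mathbb Z}}|B(h)|=o(1).\tag{5}$$
The map $\kappa$ is open, so each such $h$ has a preimage $\tilde h\in K$ that tends to $0$ uniformly as $n\to\infty$. Hence the set of those $\omega\in A$ for which one of $\omega\pm(0,\tilde h)$ lies outside $A$ has measure $o(1)$.

Since $\psi$ is mirrored, this set contains every point of $A$ over $B(h)$. Every fiber over $Z$ meets $A$ in positive measure, so (5) follows.

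**Step 2: choosing centers for doubling.** For a residue class $c$ modulo $q$, put $Z_c=Z\cap c$. Call $c$ *full* if $|Z_c|\ge1/(2q)$. The part of $Z$ outside the full classes has measure $o(1)$. For a full class $c$ and $a\in c$, define
$$E_c(a)=\{g\in Z_c:\ t(2g-a)\le t(g)\}.$$
Choose $t_c$ so that $T_c=\{g\in Z_c:t(g)>t_c\}$ has measure $\eta|Z_c|$.

Let $a\in T_c$ and $g\in Z_c\setminus T_c$, so that $t(a)>t(g)$. Unless $g\in B(g-a)$, we have $t(2g-a)>t(g)$. Averaging over $a\in T_c$ gives
$$\frac1{|T_c|}\int_{T_c}|E_c(a)|\,da\le\eta|Z_c|+\frac{2q}\eta\int_{q\widehat{\mathbb Z}}|B(h)\cap c|\,dh.$$
By (5), the sum of the right sides over all full classes is at most $\eta+o(1)$.

By Lemma 5(e), almost every $a\in T_c$ is a limit of elements of $S$. Also, $|E_c(a)|$ is upper semicontinuous in $a$. Indeed, doubling sends Haar measure on $\widehat{\mathbb Z}$ to a measure of density at most $2$, so the function $g\mapsto t(2g-a)$ depends continuously on $a$ in measure. We may therefore choose a standard integer $a_c\in S\cap c$ for each full class so that
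$$\sum_c|E_c(a_c)|\le2\eta+o(1).\tag{6}$$

**Step 3: halving toward the centers.** Let $V$ be the set of those $x\in S^*\cap\{r\le R\}$ with $x\equiv a_c\pmod{2q}$ for some full class $c$. The image of $\mu|_{S^*\cap\{r\le R\}}$ under $g$ has a bounded density that vanishes outside $Z$. This density differs in $L^1$ by $o(1)$ from its averages over the classes modulo $q$. Therefore
$$\mu(V)=\tfrac12\,\mu(S^*\cap\{r\le R\})+o(1).\tag{7}$$

Send $x\in V$ to $y=(x+a_c)/2$, where $c$ is the class of $x$. This is the restriction of an internal injection, so it preserves $\mu$. We have $y\in c$ and $r(y)=r(x)/2$.

Outside a set of $x$ of measure $o(1)$, both $R(x)$ and $R(y)$ are within $\eta$ of the average of $R$ over $c$. The set where $R(x)-2\eta<r(x)\le R(x)$ has measure at most $2\eta$. So $r(y)\le R(y)/2$ for all $x\in V$ outside a set of measure $2\eta+o(1)$.

Suppose that such a $y$ belongs to $S^*$. Apart from a null set, $y$ is infinite and $\Pi(x),\Pi(y)\in A$. The standard integer $a_c$ has finitely many predecessors, so $a_c\prec y$. The progression $a_c,y,x$ is not monotone, and hence $x\prec y$. By Lemma 5(d),
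$$t(2g(y)-a_c)=\varphi(x)\le\varphi(y)=t(g(y)).$$
Thus $g(y)\in E_c(a_c)$. By (6), these $y$ have measure at most $2\eta+o(1)$.

All the remaining $y$ lie in $\{r\le R/2\}\setminus S^*$. Together with (7), this gives
$$\mu(\{r\le R/2\}\setminus S^*)\ge\tfrac12\,\mu(S^*\cap\{r\le R\})-4\eta-o(1).$$
Let $n\to\infty$ and then $\eta\to0$. ∎
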